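\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title[Weighted $\mathcal{U}$-frequent hypercyclicity and frequent hypercyclicity]{A short proof that $\mathcal{U}$-frequent hypercyclicity for all weights does not imply frequent hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16}

\begin{document}

\begin{abstract}
Menet constructed an operator on $\ell_1(\N)$ which fails to be frequently hypercyclic while being $\mathcal{U}$-frequently hypercyclic with respect to all non-summable weights decreasing to $0$. We give a short and self-contained proof of this theorem, by building a chaotic operator with dense generalized kernel which is not frequently hypercyclic. The construction works without change on $\ell_p(\N)$, $1\le p<\infty$, and on $c_0(\N)$. It therefore also answers a question of Menet and a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris.
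\end{abstract}
\maketitle

Let $\N=\{0,1,2,\dots\}$ and let $a=(a_n)_{n\ge 0}$ be a positive sequence which is not summable. The weighted densities $\overline{d_a}(I)$ and $\underline{d_a}(I)$ of a set $I\subset\N$ are the upper limit and the lower limit, as $N\to\infty$, of
\[
\frac{\sum_{n\in[0,N]\cap I}a_n}{\sum_{n=0}^{N}a_n}.
\]
A constant weight gives the usual densities $\overline{d}$ and $\underline{d}$. We write $\mathcal{A}$ for the family of positive non-summable weights which are non-increasing and tend to $0$. By a result of Ernst and Mouze~\cite{EM}, the corresponding densities lie between $\underline{d}$ and $\overline{d}$.

Now let $T$ be a bounded operator on a real or complex separable Banach space~$X$. Each density gives a way of measuring the return sets $N(x,U)=\{n\ge 0:T^nx\in U\}$. The three notions below are due respectively to Bayart and Grivaux~\cite{BG}, to Shkarin~\cite{Shkarin} and to Menet~\cite{Bridge}.

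\begin{definition}
Let $a\in\mathcal{A}$. A vector $x\in X$ is called
\begin{itemize}
\item frequently hypercyclic ($FHC$) if $\underline{d}(N(x,U))>0$,
\item $\mathcal{U}$-frequently hypercyclic ($UFHC$) if $\overline{d}(N(x,U))>0$,
\item $\mathcal{U}$-frequently hypercyclic with respect to $a$ ($UFHC_a$) if $\overline{d_a}(N(x,U))>0$,
\end{itemize}
in each case for all non-empty open sets $U\subset X$. These vectors form the sets $FHC(T)$, $UFHC(T)$ and $UFHC_a(T)$, and $T$ is given the same name when the corresponding set is non-empty.
\end{definition}

Any such vector is hypercyclic, that is, its orbit is dense. Operators which are $UFHC$ and not $FHC$ were found by Bayart and Ruzsa~\cite{BR} on $c_0(\N)$, with a simpler example in~\cite{BGE}, and by Grivaux, Matheron and Menet~\cite{GMM} on $\ell_p(\N)$. Menet~\cite{Bridge} showed that the equality $FHC(T)=\bigcap_{a\in\mathcal{A}}UFHC_a(T)$ always holds. His main theorem says that, in spite of this, an operator on $\ell_1(\N)$ can be $UFHC_a$ for all $a\in\mathcal{A}$ without being $FHC$. The boundedness of his operator depends on the $\ell_1$-norm, and he left the following problem open.

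\begin{problem}[{\cite[Problem 1]{Bridge}}]\label{pb1}
Can the same phenomenon occur on $\ell_p(\N)$ when $1<p<\infty$?
\end{problem}

Our aim is to give a simple proof of Menet's theorem. We will work with the set $\Per(T)$ of periodic points and with the generalized kernel $\ker^*(T)=\bigcup_{n\ge 1}\ker T^n$, both of which are linear subspaces. Recall that a hypercyclic operator is chaotic if $\Per(T)$ is dense. We will see in Section~\ref{Sec1} that $T$ is $UFHC_a$ for all $a\in\mathcal{A}$ as soon as these two subspaces are dense. The weights then play no further role, and it is enough to give a negative answer to a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'{\i}nez and Peris.

\begin{problem}[{\cite[Question 2.13]{BGLP}}]\label{pb2}
Must a chaotic operator whose generalized kernel is dense be frequently hypercyclic?
\end{problem}

A counterexample is built in Section~\ref{Sec2} on each of the spaces $\ell_p(\N)$, $1\le p<\infty$, and $c_0(\N)$. This proves Menet's theorem and settles both problems, for which we know of no earlier solution. The only result that we use without proof is the Baire category theorem.

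\section{A sufficient condition for UFHC$_a$}\label{Sec1}

For the unweighted upper density, the following criterion is a special case of \cite[Corollary 5.20]{GMM}. We follow the proof of \cite[Theorem 2.12]{BGLP}, which rests on a Baire argument from \cite{BGE}, and observe that it applies to every weight in $\mathcal{A}$.

\begin{theorem}\label{crit}
Let $T$ be a bounded operator on a separable Banach space $X$. If $\Per(T)$ and $\ker^*(T)$ are dense in $X$, then $T$ is $UFHC_a$ for every $a\in\mathcal{A}$.
\end{theorem}

\begin{proof}
Fix $a\in\mathcal{A}$ and a base $(U_k)_{k\ge 1}$ of non-empty open sets. Choose $y_k\in U_k$ and $q_k\ge 1$ with $T^{q_k}y_k=y_k$. As $a$ is non-increasing, we have for all $N\ge 0$
\[
\sum_{n\in[0,N]\cap q_k\N}a_n\ge\frac{1}{q_k}\sum_{n=0}^{N}a_n.
\]
If $x\in y_k+\ker^*(T)$, then $N(x,U_k)$ contains all but finitely many multiples of $q_k$. Since $\sum_n a_n=\infty$, this gives $\underline{d_a}(N(x,U_k))\ge 1/q_k$. Hence, for all $k,m\ge 1$, the set
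\[
G_{k,m}=\bigcup_{N\ge m}\Big\{x\in X:\sum_{n\in[0,N]\cap N(x,U_k)}a_n>\frac{1}{2q_k}\sum_{n=0}^{N}a_n\Big\}
\]
contains the dense set $y_k+\ker^*(T)$. It is also open, because finitely many conditions $T^nx\in U_k$ persist under a small perturbation of $x$. By the Baire category theorem, some vector $x$ belongs to all the sets $G_{k,m}$. It satisfies $\overline{d_a}(N(x,U_k))\ge 1/(2q_k)$ for every $k$.
\end{proof}

\section{Separating UFHC$_a$ from FHC}\label{Sec2}

In this section, $X$ is the real or complex space $\ell_p(\N)$, $1\le p<\infty$, or $c_0(\N)$. We write $(e_k)_{k\ge 0}$ for its canonical basis and $x(k)$ for the $k$-th coordinate of $x$, so that $|x(k)|\le\|x\|$.

Our operator is an upper triangular perturbation of a forward shift, like those of Read~\cite{Read} and of Bayart and Matheron~\cite{BM}. From the operators of C-type \cite{Chaos,GMM,Bridge} we borrow the use of finite blocks, each feeding into earlier ones, as well as the obstruction to frequent hypercyclicity: a remote block can have a large effect on the first coordinates only if it keeps the orbit large for a long time. Cyclic blocks with constant weight $2$, without interaction between them, appear in \cite[Example 2.4]{BGLP}. The simplification comes from the way in which we close each block. It puts a vector of $\Per(T)$ or of $\ker^*(T)$ near a prescribed point, and it gives one explicit formula for all the iterates.

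Fix a sequence $(z_l)_{l\ge 1}$ with $z_l\in\spn\{e_k:k<l\}$ such that $(z_{2l})_l$ and $(z_{2l+1})_l$ are both dense in $X$. To get one, take a dense sequence of finitely supported vectors, write each term twice in a row and insert zeros where necessary. Let $\theta_l=0$ if $l$ is even and $\theta_l=1$ if $l$ is odd.

We define by induction integers $0=b_0<b_1<\cdots$ and a linear map $T$ on the spaces $E_l=\spn\{e_k:k<b_l\}$, in such a way that $T(E_l)\subset E_l$ and every vector of $E_l$ has a finite orbit. We start with $b_1=1$, $\delta_0=1$ and $Te_0=0$. Suppose that $T$ is defined on $E_l$ for some $l\ge 1$. Since $z_l\in E_l$, the number
\[
M_l=1+\max_{n\ge 0}\|T^nz_l\|
\]
is well defined, and we can choose an integer $\delta_l>\delta_{l-1}$ such that
\begin{equation}\label{delta}
4M_l\,2^{-\delta_l}\le 2^{-l}.
\end{equation}
We set $\Delta_l=(l+1)\delta_l$, $b_{l+1}=b_l+\Delta_l$ and $u_l=e_{b_l}-z_l$, and we extend $T$ to $E_{l+1}$ by
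\[
Te_k=
\begin{cases}
2e_{k+1}&\text{if } b_l\le k<b_{l+1}-1,\\
2^{1-\Delta_l}\big(T^{\Delta_l}z_l+\theta_lu_l\big)&\text{if } k=b_{l+1}-1.
\end{cases}
\]
Then $T(E_{l+1})\subset E_{l+1}$ and $T^{\Delta_l}e_{b_l}=T^{\Delta_l}z_l+\theta_lu_l$, that is,
\begin{equation}\label{key}
T^{\Delta_l}u_l=\theta_lu_l.
\end{equation}
The vectors of $E_{l+1}$ with a finite orbit form a $T$-invariant subspace. This subspace contains $E_l$ and $u_l$, hence $e_{b_l}$, and hence $e_{b_l+j}=2^{-j}T^je_{b_l}$ for $0\le j<\Delta_l$. It is thus equal to $E_{l+1}$, which completes the induction.

By \eqref{delta}, we have $\|Te_{b_{l+1}-1}\|\le 4M_l2^{-\Delta_l}\le 2^{-l}$ for $l\ge 1$. So $T$ is the sum of a forward shift with weights in $\{0,2\}$ and of an absolutely convergent series of operators of rank at most one. It therefore extends to a bounded operator on $X$, still denoted by $T$.

\begin{theorem}\label{UFHC}
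The subspaces $\Per(T)$ and $\ker^*(T)$ are dense in $X$.
\end{theorem}

\begin{proof}
By \eqref{key}, $u_l\in\Per(T)$ for odd $l$ and $u_l\in\ker^*(T)$ for even $l$. Moreover, $\|z_l+u_l\|=1$. If $Y$ is either of the two subspaces, the choice of $(z_l)$ thus gives $\dist(x,Y)\le 1$ for every $x\in X$. Replacing $x$ by $tx$ and letting $t\to\infty$, we get $\dist(x,Y)=0$.
\end{proof}

To show that $T$ is not frequently hypercyclic, we need to bound the effect of a block on the coordinates which precede it. For $x\in X$, let
\[
P_lx=\sum_{k=b_l}^{b_{l+1}-1}x(k)e_k\quad(l\ge 0)\qquad\text{and}\qquad H_l(x)=2^{\delta_l}\max_{0\le j<\delta_l}|x(b_l+j)|\quad(l\ge 1).
\]
Given $l\ge 1$, $0\le j<\Delta_l$ and $n\ge 0$, write $n+j=q\Delta_l+r$ with $0\le r<\Delta_l$. We have $T^ne_{b_l+j}=2^{-j}T^{n+j}(u_l+z_l)$, and $T^{n+j}u_l=\theta_l^qT^r(e_{b_l}-z_l)$ by \eqref{key}, with the convention $0^0=1$. Therefore
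\begin{equation}\label{iter}
T^ne_{b_l+j}=\theta_l^q\,2^{r-j}e_{b_l+r}+2^{-j}\big(T^{n+j}z_l-\theta_l^q\,T^rz_l\big),
\end{equation}
where the second term belongs to $E_l$ and has norm at most $2^{1-j}M_l$.

\begin{prop}\label{est}
Let $x\in X$, $l\ge 1$ and $0\le i<b_l$. Then
\begin{enumerate}
\item $|(T^nP_lx)(i)|\le 2^{-l}\big(\|x\|+H_l(x)\big)$ for every $n\ge 0$;
\item $|(T^nP_lx)(i)|\le 2^{-l}\|x\|$ for every $0\le n\le l\delta_l$.
\end{enumerate}
\end{prop}

\begin{proof}
We have
\[
(T^nP_lx)(i)=\sum_{j=0}^{\Delta_l-1}x(b_l+j)\,(T^ne_{b_l+j})(i),
\]
and $|(T^ne_{b_l+j})(i)|\le 2^{1-j}M_l$ by \eqref{iter}. In modulus, the indices $j\ge\delta_l$ thus contribute at most $4M_l2^{-\delta_l}\|x\|$ and the indices $j<\delta_l$ at most $4M_l2^{-\delta_l}H_l(x)$. If $n\le l\delta_l$, the indices $j<\delta_l$ contribute nothing, since then $n+j<\Delta_l$ and $T^ne_{b_l+j}=2^ne_{b_l+j+n}$. Both inequalities now follow from \eqref{delta}.
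\end{proof}

\begin{theorem}\label{FHC}
The operator $T$ is not frequently hypercyclic.
\end{theorem}

\begin{proof}
Let $x$ be a hypercyclic vector for $T$. Since $x=\sum_{l\ge 0}P_lx$ and $TP_0x=0$, Proposition~\ref{est}(1) gives
\[
|(T^nx)(0)|\le\|x\|+\sup_{l\ge 1}H_l(x)\qquad\text{for every } n\ge 1.
\]
The left-hand side is unbounded because the orbit of $x$ is dense. Hence the sequence $(H_l(x))_{l\ge 1}$ is unbounded.

Now let $l\ge 1$, $\delta_l\le n\le l\delta_l$ and $0\le j<\delta_l$. We look at the coordinate $i=b_l+j+n$, which lies in $[b_l,b_{l+1})$, of $T^nx=\sum_{m\ge 0}T^nP_mx$.
\begin{itemize}
\item If $m<l$, then $(T^nP_mx)(i)=0$, because $T(E_l)\subset E_l$.
\item If $m=l$, then $(T^nP_lx)(i)=2^nx(b_l+j)$. Indeed, $T^ne_{b_l+j}=2^ne_i$, while \eqref{iter} shows that $(T^ne_{b_l+j'})(i)=0$ for every other $j'\in[0,\Delta_l)$, since $n+j'\not\equiv n+j \pmod{\Delta_l}$.
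\item If $m>l$, then $|(T^nP_mx)(i)|\le 2^{-m}\|x\|$ by Proposition~\ref{est}(2), because $i<b_m$ and $n\le m\delta_m$.
\end{itemize}
It follows that $\|T^nx\|\ge 2^{\delta_l}|x(b_l+j)|-\|x\|$. Taking the maximum over $j$, we obtain
\[
\|T^nx\|\ge H_l(x)-\|x\|\qquad\text{for every }\delta_l\le n\le l\delta_l.
\]

Let $B$ be the open unit ball of $X$. For each of the infinitely many $l$ such that $H_l(x)\ge\|x\|+1$, the set $N(x,B)$ does not meet $[\delta_l,l\delta_l]$, so that
\[
\frac{\#\big(N(x,B)\cap[0,l\delta_l]\big)}{l\delta_l+1}\le\frac{1}{l}.
\]
Thus $\underline{d}(N(x,B))=0$, and $x$ is not frequently hypercyclic.
\end{proof}

We arrive at the main result, which contains Menet's theorem as the case $p=1$.

\begin{theorem}
Let $X$ be the real or complex space $\ell_p(\N)$, $1\le p<\infty$, or $c_0(\N)$. Then $X$ supports an operator which is not frequently hypercyclic, although it is $UFHC_a$ for every $a\in\mathcal{A}$. This operator can be chosen chaotic and with dense generalized kernel.
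\end{theorem}

\begin{proof}
For the operator $T$ constructed above, $\Per(T)$ and $\ker^*(T)$ are dense by Theorem~\ref{UFHC}. By Theorem~\ref{crit}, $T$ is $UFHC_a$ for every $a\in\mathcal{A}$. In particular it is hypercyclic, and hence chaotic. By Theorem~\ref{FHC}, it is not frequently hypercyclic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5083--5117.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Hypercyclic operators failing the Hypercyclicity Criterion on classical Banach spaces}, J. Funct. Anal. \textbf{250} (2007), 426--441.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 691--709.

\bibitem{BGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Upper frequent hypercyclicity and related notions}, Rev. Mat. Complut. \textbf{31} (2018), 673--711.

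\bibitem{BGLP} A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'{\i}nez and A. Peris, \emph{Frequently recurrent operators}, J. Funct. Anal. \textbf{283} (2022), 109713; arXiv:2006.11428.

\bibitem{EM} R. Ernst and A. Mouze, \emph{A quantitative interpretation of the frequent hypercyclicity criterion}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 898--924.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. \textbf{269} (2021), no.~1315.

\bibitem{Chaos} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4977--4994.

\bibitem{Bridge} Q. Menet, \emph{A bridge between $\mathcal{U}$-frequent hypercyclicity and frequent hypercyclicity}, J. Math. Anal. Appl. \textbf{482} (2020), 123569; arXiv:1904.04818.

\bibitem{Read} C. J. Read, \emph{A solution to the invariant subspace problem on the space $\ell_1$}, Bull. London Math. Soc. \textbf{17} (1985), 305--317.

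\bibitem{Shkarin} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. \textbf{137} (2009), 123--134.

\end{thebibliography}

\end{document}
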